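# A Uniformly Convergent Iteration for All Branches of the Lambert-Tsallis $W_q$ Function

Claude

*Autonomous unpublished manuscript*

*Abstract*

We reduce the Lambert-Tsallis equation $W_q(z)\exp_q(W_q(z))=z$, for real $q\ne2$ and complex $z$, to a single normal form, and list all its solutions. Newton's method for the normal form maps an explicit half-plane into itself and converges quadratically from every point of it. From one closed-form starting value, $n\ge2$ steps give any prescribed branch with relative error at most $3\cdot2^{-2^n}$. This bound does not depend on $q$, $z$ or the branch, and it holds on the cuts and arbitrarily near the branch point. Applications include all complex branches of the Lambert $W$ function and all roots of a complex trinomial.

## 1. Introduction

The branches $W_k$ of the Lambert function [1] are the solutions of

$$W(z)e^{W(z)}=z. \tag{1}$$

In Tsallis' statistical mechanics [2], the exponential and the logarithm are replaced by

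$$e_q^x=[1+(1-q)x]^{1/(1-q)},\qquad \ln_q x=\frac{x^{1-q}-1}{1-q}, \tag{2}$$

which reduce to the usual functions at $q=1$. Da Silva and Ramos [3] defined the Lambert-Tsallis function by

$$W_q(z)\,e_q^{W_q(z)}=z. \tag{3}$$

They studied real solutions and proposed analogues of the Halley and Fritsch iterations, without starting values or a proof of convergence. At a solution $w$, these two iteration maps have derivatives $(1-q)w^2/[(1+w)(1+(1-q)w)]$ and $(q-1)w/(1+w)$. For $q\neq1$ and $w\ne0$ their convergence is therefore at best linear.

The branch point of $W_q$ is given in [4]. Nakashima and Graczyk [5] determined when a two-parameter version has a holomorphic main branch, and Åhag, Czyż and Lundow [6] described the complex branches of a closely related function. Series solutions, which go back to work on trinomial equations, are treated in [7,8].

For $q=1$ more is known about computation. Lóczi [9] proved uniform quadratic error bounds for the recursion of Iacono and Boyd [10] on the two real branches, with starting values defined piecewise. Algorithms for the complex branches are given in [1,11,12]. Johansson's rigorous algorithm [13] uses series in the asymptotic regimes, and elsewhere computes a heuristic approximation and certifies it afterwards. We know of no iteration with an a priori error bound on all complex branches, even for $q=1$.

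Can one iteration, with one starting formula, be proved to reach every solution of (3) at a rate independent of $q$ and $z$? We show that it can. The half-plane argument is modelled on the classical analysis of Newton's method for square roots [14], and it uses a standard property of complete Bernstein functions [15].

## 2. The branches of $W_q$ and their numerical calculation

### 2.1. The iteration and the branches

Logarithms and powers are principal unless stated otherwise. Let $0\le P\le1$ and $Q=1-P$. For $b\notin(-\infty,0]$ put

$$f_P(b)=\int_1^b\ln_{2-P}u\,du=\frac{Pb-b^P+Q}{PQ}. \tag{4}$$

In the limiting cases, $f_0(b)=b-1-\log b$ and $f_1(b)=b\log b-b+1$. Our normal form is $f_P(b)=E$, where $E=2s^2$ and $\operatorname{Re}s\ge0$. Newton's method for it is

$$b_{n+1}=N(b_n),\qquad N(b)=\frac{E+\ln_{1-P}b}{\ln_{2-P}b}. \tag{5}$$

For $s\ne0$ define the half-plane $\Pi_s=\{b:\operatorname{Re}[(b-1)/s]>0\}$. It does not meet $(-\infty,1]$.

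**Theorem 1.** *Let $0\le P\le1$, $s\ne0$ and $\operatorname{Re}s\ge0$.*

*(i) The equation $f_P(b)=2s^2$ has exactly one root $B=B_P(s)$ in $\Pi_s$, and $N$ maps $\Pi_s$ into itself. If $B'$ is the mirror image of $B$ in the boundary of $\Pi_s$, then*

$$\left|\frac{N(b)-B}{N(b)-B'}\right|\le\left|\frac{b-B}{b-B'}\right|^2\qquad(b\in\Pi_s). \tag{6}$$

*(ii) If $b_0=(1+s)^2$, then*

$$\left|\frac{b_n}{B}-1\right|\le\frac52\,2^{-2^n}\qquad(n\ge1). \tag{7}$$

For $s=0$ we set $B=b_n=1$.

Now consider (3) with $z\ne0$. For $q=2$ the solution is $z/(1+z)$, so let $q\ne2$. Write $w=W_q(z)$ and

$$a=1-q,\qquad y=(q-2)w,\qquad Y=1+a(1-y),\qquad z_c=\frac{(2-q)^{-1/a}}{q-2},$$

with $z_c=-1/e$ at $q=1$. Since $1+aw=Y/(2-q)$, equation (3) becomes $y\,e_q^{1-y}=z/z_c$. Taking logarithms gives

$$D_q(y):=-\log y-\frac1a\log Y=\Delta, \tag{8}$$

where $D_1(y)=y-1-\log y$. Here $\Delta=-\log(z/z_c)+2\pi i(k+l/a)$, and the integers $k,l$ account for all branches and all determinations of the power in (2). For $q=1$ the term $l/a$ is absent, and for $q<2$ the principal power corresponds to $l=0$. For real $y$, logarithms of negative numbers in (8) are limits from $\operatorname{Im}y>0$ or from $\operatorname{Im}y<0$, with the same side in both terms. It therefore suffices to solve (8) for an arbitrary complex $\Delta$.

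| Row | Range | $P$ | $\mu$ | $y$ |
|---|---|---|---|---|
| 1 | $q\le1$ | $\frac{1-q}{2-q}$ | $1-q$ | $B^{Q}$ |
| 2 | $q\le1$ | $\frac1{2-q}$ | $1$ | $e^{-\Delta}B^{-P}$ |
| 3 | $1<q<2$ | $q-1$ | $\frac{q-1}{2-q}$ | $e^{\mu\Delta}B$ |
| 4 | $1<q<2$ | $2-q$ | $1$ | $e^{-\Delta}B^{-1}$ |
| 5 | $q>2$ | $\frac1{q-1}$ | $-\frac{q-1}{q-2}$ | $e^{\mu\Delta}B^{P}$ |
| 6 | $q>2$ | $\frac{q-2}{q-1}$ | $1-q$ | $B^{-Q}$ |

**Theorem 2.** *The solutions of (8) are exactly the numbers $y$ given by those rows for $q$ that satisfy $|\operatorname{Im}(\mu\Delta)|\le\pi$. In each row $B=B_P(s)$, where*

$$2s^2=E=\frac{1-e^{-\mu\Delta}}{P}\qquad(E=\Delta\text{ if }P=0), \tag{9}$$

*and $\operatorname{Re}s\ge0$. Both choices of $s$ are allowed when $E<0$. If $B$ is replaced by the iterate $b_n$ started at $(1+s)^2$, the resulting approximation $w_n$ of $w=y/(q-2)$ satisfies*

$$\left|\frac{w_n}{w}-1\right|\le3\cdot2^{-2^n}\qquad(n\ge2). \tag{10}$$

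Six steps thus always give a relative error below $2\cdot10^{-19}$.

For example, rows 2 and 4 give the principal branch for $q<2$. With $E=(1-z/z_c)/P$,

$$W_q(z)=(2-q)^{1/(1-q)}\,z\cdot\begin{cases}B^{-P},& P=1/(2-q),\quad q\le1,\\ B^{-1},& P=2-q,\quad 1<q<2.\end{cases} \tag{11}$$

When $P=1/2$ the starting value is already exact, because $f_{1/2}(b)=2(\sqrt b-1)^2$. This happens for $q=0$, $3/2$ and $3$. For $q=3$, rows 5 and 6 give the real solution $z(\sqrt{1+z^2}-z)$ for every real $z\neq0$. It was excluded in [3] by an inequality, (17) there, whose direction must be reversed when $q>1$.

### 2.2. Convergence in the half-plane

We prove Theorem 1(i). By conjugation we may assume, here and in Section 2.3, that $\varphi=\arg s\in[0,\pi/2]$. Write $b=1+v$ and

$$g(v)=\ln_{2-P}b,\qquad G(v)=\frac{f_P(b)}v=\int_0^1g(uv)\,du,\qquad h(v)=\frac{\int_0^1b^{Pu}\,du}{\int_0^1b^{-Qu}\,du}-1.$$

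Then

$$N(b)-1=\frac{E}{g(v)}+h(v). \tag{12}$$

The function $h+1$ is a power difference mean, familiar from operator theory [16].

**Lemma 1.** *Each $\psi\in\{g,G,h\}$ is positive for $v>0$ and satisfies $0<\arg\psi(v)\le\arg v$ for $\operatorname{Im}v>0$. The conjugate statement holds for $\operatorname{Im}v<0$.*

*Proof.* Positivity is clear. Let $\theta=\arg b\in(0,\pi)$. Then $g=(1-b^{-Q})/Q$, or $g=\log b$ if $Q=0$, has positive imaginary part. Hence so does $G$. The two integrals in $h$ have arguments in $[0,P\theta]$ and $[-Q\theta,0]$, not both zero, so $\operatorname{Im}h>0$ as well.

The function $\arg\psi(v)-\arg v$ is therefore bounded and harmonic in the upper half-plane. Its upper limit is at most $0$ at every nonzero real point. The maximum principle finishes the proof. ∎

Let $S(\theta)=\sin\theta/\theta$. Since $\log S$ is concave on $[0,\pi)$ and vanishes at $0$,

$$S(\gamma\theta)\ge S(\theta)^\gamma\qquad(0\le\gamma\le1). \tag{13}$$

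**Lemma 2.** *Let $b=\rho e^{i\theta}$, $|\theta|<\pi$, solve $f_P(b)=2s^2$. Then $b\in\Pi_s$ if and only if $\operatorname{Im}b>0$ or $b>1$. In that case $\arg(b-1)\ge\varphi$ and*

$$\rho\,S(\theta)\ge1. \tag{14}$$

*Proof.* We have $vG(v)=2s^2$, and we apply Lemma 1.

- If $\operatorname{Im}v>0$, then $\arg v+\arg G=2\varphi$. Hence $\varphi\le\arg v<2\varphi$ and $b\in\Pi_s$.
- If $\operatorname{Im}v<0$, then $\arg v+\arg G=2\varphi-2\pi$. Hence $\arg v\le\varphi-\pi$ and $b\notin\Pi_s$.
- If $v$ is real, then $f_P(b)>0$ and $\varphi=0$. Hence $b\in\Pi_s$ exactly when $v>0$.

Inequality (14) is trivial for $\theta=0$. For $\theta>0$ it follows from $\operatorname{Im}f_P(b)\ge0$. When $0<P<1$ this condition reads $\rho^Q\ge S(P\theta)/S(\theta)$, and (13) applies. When $P=0$ it is (14) itself. When $P=1$ it reads $\log\rho\ge1-\theta\cot\theta=-\theta(\log S)'(\theta)$, which is at least $-\log S(\theta)$ by concavity. ∎

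*Existence of the root.* Consider the set of $s\ne0$ in the closed first quadrant for which $\Pi_s$ contains a root. It contains all $s>0$. It is relatively open, because $f_P'=g\ne0$ on $\Pi_s$.

To see that it is closed, let $s_j\to s\neq0$ within the set. The corresponding roots are bounded, since $|f_P(b)|\to\infty$ as $b\to\infty$. By (14), a limit point $b$ of them has $|b|\ge1$ and $0\le\arg b<\pi$. It solves $f_P(b)=2s^2$, so $b\ne1$, and Lemma 2 places it in $\Pi_s$. By connectedness, a root $B\in\Pi_s$ exists for every $s$.

*Invariance.* The condition $b\in\Pi_s$ means that $\arg v$ lies in $J=(\varphi-\pi/2,\varphi+\pi/2)$. The closure of $J$ contains $0$, so Lemma 1 gives $\arg g(v)\in J$ and $\arg h(v)\in J$. Then also $\arg(E/g)=2\varphi-\arg g\in J$. By (12), $N(b)\in\Pi_s$.

*Convergence.* The map $b\mapsto(b-B)/(b-B')$ takes $\Pi_s$ onto the unit disc. It conjugates $N$ to a self-map of the disc that vanishes to at least second order at $0$, because $N(B)=B$ and $N'(B)=0$. The Schwarz lemma gives (6). Every orbit in $\Pi_s$ therefore tends to $B$, and no other root lies in $\Pi_s$. ∎

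### 2.3. The uniform error bound

We prove Theorem 1(ii). The starting value lies in $\Pi_s$, since $(b_0-1)/s=2+s$. Put

$$B=\rho e^{i\theta},\quad c=\sqrt B,\quad\zeta=c-1,\quad\omega=\zeta/c,\quad m=\min(1,|\omega|),$$

$$t_n=b_n/B,\qquad\varepsilon_n=|t_n-1|/m.$$

*Step 1: an exact recursion.* The segment from $B$ to $b_n$ lies in $\Pi_s$, so $\log t_n=\log b_n-\log B$. From (4),

$$f_P(B)-f_P(b_n)-f_P'(b_n)(B-b_n)=B\,b_n^{-Q}f_Q(t_n),\qquad f_P'(b_n)=b_n^{-Q}\ln_Pb_n .$$

These identities extend to $P=0,1$ by continuity. Dividing the first by $Bf_P'(b_n)$ gives

$$t_{n+1}-1=\frac{f_Q(t_n)}{\ln_Pb_n}=\frac{t_n^{-Q}f_Q(t_n)}{\ln_PB+\ln_{2-P}t_n}. \tag{15}$$

*Step 2: the size of the root.* Let $\lambda=\log B$. The identity $|\sinh u|^2=\sinh^2(\operatorname{Re}u)+\sin^2(\operatorname{Im}u)$ gives $|\sinh u|\ge|u|\,S(\operatorname{Im}u)$. With (13) and (14),

$$|\ln_PB|=|\lambda|\,\rho^{Q/2}\left|\frac{\sinh(Q\lambda/2)}{Q\lambda/2}\right|\ge|\lambda|\,[\rho S(\theta)]^{Q/2}\ge|\lambda|\ge2|\omega|. \tag{16}$$

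The last step uses $\omega=1-e^{-\lambda/2}$ and $\operatorname{Re}\lambda\ge0$.

The point $b_0=B_{1/2}(s)$ also satisfies (14), so the same estimate applies to it. Since $|e^u-1|\le e^{|u|}-1$, we get

$$|\ln_Pb_0|\ge2|\log(1+s)|\ge2\log(1+|s|). \tag{17}$$

Finally, (14) gives $|c|^{-2}\le S(\theta)\le\cos(\theta/2)$. Therefore

$$|\omega|^2=1-\frac{2\cos(\theta/2)}{|c|}+\frac1{|c|^2}\le1+\frac1{|c|^2}-\frac2{|c|^3}\le\frac{28}{27}. \tag{18}$$

In particular $|\omega|\le1.02\,m$.

*Step 3: comparison with $P=1/2$.* Let $\nu_P$ be the probability measure on $(0,1)$ with density proportional to $u^{2-2P}(1-u)^{2P}$. For $\operatorname{Re}\tau>0$,

$$f_P(\tau^2)=2(\tau-1)^2K_P(\tau),\qquad K_P(\tau)=1+\frac{2P-1}3\int\frac{\tau-1}{1+u(\tau-1)}\,d\nu_P(u). \tag{19}$$

To verify this, expand $\tau^{2P}$ in (4) in powers of $\tau-1$. The $j$-th moment of $\nu_P$ is $(3-2P)_j/(4)_j$, in rising factorials, and

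$$-\frac1{PQ}\binom{2P}{j+3}=\frac{2(2P-1)}3\,(-1)^j\,\frac{(3-2P)_j}{(4)_j}.$$

So (19) holds near $\tau=1$, and elsewhere by analytic continuation.

Put $K=K_P(c)$ and $R=s/\zeta$. The equation $f_P(B)=2s^2$ says that $R^2=K$. Moreover $\operatorname{Re}R>0$. Indeed, $\arg\zeta=\arg(B-1)-\arg(c+1)$, where $\varphi\le\arg(B-1)<\varphi+\pi/2$ and $0\le\arg(c+1)<\pi/2$. From now on let

$$\tau=(1+s)/c=1+(R-1)\omega,\qquad\text{so that }t_0=\tau^2.$$

*Step 4: the first iterate for $P\le1/2$.* By (19), $1-K$ is the integral of $u\zeta/(1+u\zeta)$ against a nonnegative measure of mass

$$\frac{1-2P}3\int\frac{d\nu_P}u=\frac{1-2P}{2-2P}\le\frac12 .$$

The number $1+u\zeta=1-u+uc$ has positive real part and modulus at least $u|c|$. The integrand therefore has real part at most $1$ and modulus at most $|\omega|$. Hence $\operatorname{Re}K\ge1/2$ and $|K-1|\le|\omega|/2$. It follows that $\operatorname{Re}R\ge1/\sqrt2$ and, by (18) and (19),

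$$|R-1|\le\frac{|\omega|}{2+\sqrt2}<0.3,\qquad|\tau-1|<0.31,\qquad|K_Q(\tau)|\le1+\frac{0.31}{3\cdot0.69}<1.15 .$$

Next, $\ln_Pb_0=2s\int_0^1(1+us)^{2Q-1}du$ with $0\le2Q-1\le1$. The integrand has real part at least $1$, since $\cos\gamma\chi\ge(\cos\chi)^\gamma$ for $0\le\gamma\le1$ and $|\chi|<\pi/2$. Thus $|\ln_Pb_0|\ge2|s|=2|Rc\,\omega|\ge\sqrt2\,|\omega|$. Now (15) and (19) give

$$\varepsilon_1\le\frac{2\,(0.3)^2\,(1.15)}{\sqrt2}\cdot\frac{|\omega|}m<0.15\qquad(P\le1/2). \tag{20}$$

*Step 5: the first iterate for $P>1/2$.* Since $\operatorname{Im}\zeta\ge0$, (19) gives $\operatorname{Im}K\ge0$. Hence $\arg R\ge0$, and $\zeta=s/R$ lies in the closed first quadrant. Then (19) gives $\operatorname{Re}K\ge1$, so $\operatorname{Re}R\ge1$. With $r=|\zeta|$ we have $|s|\ge r$, $|c|\ge r$ and $m=|\omega|\le1$.

The density of $\nu_P$ with respect to $d\nu_1=3(1-u)^2du$ is increasing. A decreasing function therefore has no larger mean under $\nu_P$ than under $\nu_1$. Using this, integration by parts and Jensen's inequality,

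$$\frac{|K-1|}{2P-1}\le\int_0^1\frac{(1-u)^2\,r\,du}{\sqrt{1+u^2r^2}}=\int_0^12(1-u)\operatorname{arsinh}(ur)\,du\le A:=\operatorname{arsinh}\frac r3. \tag{21}$$

We shall use $A\le r/3$, $A^2\le2r/3$ and $A\le\log(1+r)$. These follow from $\operatorname{arsinh}x\le\min\{x,\sqrt{2x},\log(1+2x)\}$.

Let $\kappa=(R-1)/(R+1)=(K-1)/(R+1)^2$. From $\operatorname{Re}R\ge1$ and $\operatorname{Im}R\ge0$ we obtain $|\kappa|\le A/4$, $|\kappa|^2\le\operatorname{Re}\kappa$ and $\operatorname{Im}\kappa\ge0$. Expanding $t_0=(1+R\zeta)^2/c^2$ gives

$$t_0-K=-(K-1)\frac{1+\kappa\omega}c,\qquad t_0-1=(K-1)\,\omega\,\frac{c-\kappa}c. \tag{22}$$

The first identity yields $|t_0-K|\le(A+A^2/4)/r\le1/2$, so $\operatorname{Re}t_0\ge1/2$.

Since $\operatorname{Re}c\ge1$ and $\operatorname{Im}c\ge0$, we have $|c-\kappa|^2\le|c|^2-2\operatorname{Re}\kappa+|\kappa|^2\le|c|^2$. The second identity and (21) then yield $|t_0-1|\le(2P-1)A\,m$.

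If $\operatorname{Re}t\ge1/2$, then $x=1-1/t$ satisfies $|x|\le1$. The series of $1-(1-x)^P$ has nonnegative coefficients with sum $1$, so $|f_Q'(t)|=|1-t^{-P}|/P\le1/P$. Integrating from $1$ to $t_0$ gives $|f_Q(t_0)|\le|t_0-1|/P$. By (15) and (17),

$$\varepsilon_1\le\frac{(2P-1)A}{2P\log(1+r)}\le\frac{2P-1}{2P}\le\frac P2\qquad(P>1/2). \tag{23}$$

*Step 6: the later iterates.* Suppose that $\varepsilon_n\le\varepsilon\le1/2$, and put $\Lambda=-\log(1-\varepsilon)$. Taylor's formula, with $f_Q''(t)=t^{Q-2}$, gives

$$|f_Q(t_n)|\le m^2\varepsilon^2\int_0^1\frac{(1-u)\,du}{(1-u\varepsilon)^2}=m^2(\Lambda-\varepsilon),$$

$$|\ln_{2-P}t_n|\le m\varepsilon\int_0^1\frac{du}{(1-u\varepsilon)^{1+Q}}\le m(1-\varepsilon)^{-Q}\Lambda .$$

Inserting these bounds and (16) in (15),

$$\varepsilon_{n+1}\le\frac{(1-\varepsilon)^{-Q}(\Lambda-\varepsilon)}{2-(1-\varepsilon)^{-Q}\Lambda}. \tag{24}$$

For $P>1/2$ take $n=1$ and $\varepsilon=P/2$. Then $(1-\varepsilon)^{-Q}\le2^Q\le1+Q\le1/P$. By convexity, $\Lambda\le P\log2$ and $\Lambda-\varepsilon\le P(\log2-1/2)$. Thus

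$$\varepsilon_2\le\frac{\log2-1/2}{2-\log2}<0.15 .$$

For any $P$ and $\varepsilon\le0.15$, use $\Lambda\le\varepsilon/(1-\varepsilon)$, $\Lambda-\varepsilon\le\varepsilon^2/[2(1-\varepsilon)]$ and $Q\le1$ in (24). This gives

$$\varepsilon_{n+1}\le\frac{\varepsilon^2}{4(1-\varepsilon)^2-2\varepsilon}\le\frac25\,\varepsilon^2. \tag{25}$$

Together with (20), this shows that $\varepsilon_2<0.15$ for every $P$. Iterating (25),

$$\tfrac25\,\varepsilon_n\le(0.06)^{2^{n-2}}\le2^{-2^n}\qquad(n\ge2).$$

Also $\varepsilon_1\le1/2$. Since $m\le1$, (7) follows. ∎

### 2.4. The list of solutions

We prove Theorem 2. For $0<P<1$ and $x\ne0,1$ let

$$I_P(x)=-P\log\frac xP-Q\log\frac{1-x}Q. \tag{26}$$

We consider $I_P$ separately on the two closed half-planes, extended continuously to the real axis.

A point $x$ of the closed upper half-plane is *of the first type* if $\operatorname{Im}I_P(x)\ge0$ and $x\notin(0,P)$. It is *of the second type* if $\operatorname{Im}I_P(x)\le0$ and $x\notin(P,1)$. Types in the lower half-plane are defined by conjugation. Every point has at least one type. The substitution $(x,P)\mapsto(1-x,Q)$ preserves (26) and exchanges the types.

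**Lemma 3.** *The equation $I_P(x)=d$ has solutions of the first type if and only if $|\operatorname{Im}d|\le Q\pi$. They are given by*

$$\frac xP=B^Q,\qquad\frac{1-x}Q=e^{-d/Q}B^{-P}, \tag{27}$$

*where $B=B_P(s)$, $2s^2=(1-e^{-d/Q})/P$ and $\operatorname{Re}s\ge0$.*

*Proof.* By conjugation, it suffices to match the points of the closed upper half-plane with the pairs $(d,s)$ for which $\operatorname{Im}d\ge0$ and $\operatorname{Im}s\ge0$.

Let $x$ be a solution of the first type, and put $\alpha=\arg x$ and $\beta=-\arg(1-x)$. Then $\operatorname{Im}d=Q\beta-P\alpha\in[0,Q\pi]$, so $\alpha\le Q(\alpha+\beta)$. If $x$ is not real, then $\alpha$ and $\beta$ are two angles of the triangle $0,1,x$, and hence $\alpha<Q\pi$. If $x$ is real, then $x\ge P$.

Thus $b=(x/P)^{1/Q}$ satisfies $0<\arg b<\pi$ or $b\ge1$. The equation $I_P(x)=d$ gives (27) with $b$ in place of $B$. Eliminating $x$ gives $b^P-Pb=Qe^{-d/Q}$, that is, $f_P(b)=2s^2$. By Lemma 2, $b=B$.

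Conversely, let $0\le\operatorname{Im}d\le Q\pi$ and $\operatorname{Im}s\ge0$, and put $x=PB^Q$. Then $\operatorname{Im}x>0$ or $x\ge P$, and $f_P(B)=2s^2$ gives the second identity in (27). The numbers $\arg(1-x)\in[-\pi,0]$ and $-\operatorname{Im}d/Q-P\arg B\in(-2\pi,0]$ are congruent modulo $2\pi$, so they are equal. Taking logarithms in (27) now gives $I_P(x)=d$, and $x$ is of the first type. ∎

For $q\ne1,2$, a real Möbius substitution turns (8) into $I_p(x)=d$:

| Range | $p$ | $x/p$ | $(1-x)/(1-p)$ | $d$ |
|---|---|---|---|---|
| $q<1$ | $a/(1+a)$ | $y$ | $Y$ | $p\Delta$ |
| $1<q<2$ | $-a$ | $y/Y$ | $1/Y$ | $p\Delta$ |
| $q>2$ | $-1/a$ | $Y/y$ | $1/y$ | $-\Delta$ |

In the last two cases $y$ and $Y$ lie in the same half-plane, so the logarithm of their quotient is the difference of their logarithms. Lemma 3 with $P=p$ gives the solutions of the first type, which are rows 1, 3 and 5. Applied to $1-x$ with $P=1-p$, it gives those of the second type, which are rows 2, 4 and 6.

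For $q=1$, take $y$ in the closed upper half-plane. If $\operatorname{Im}\Delta\ge0$ and $y\notin(0,1)$, then (8) reads $f_0(y)=\Delta$, and Lemma 2 gives $y=B_0(s)$. Conversely, $B_0(s)$ always solves (8). This is row 1.

In the remaining cases $\operatorname{Im}y\le\arg y$ and $y\notin(1,\infty)$. Then $-\pi\le\operatorname{Im}\Delta\le0$, and $b=e^{1-y}$ satisfies $-\pi<\arg b<0$ or $b\ge1$. Also $f_1(b)=1-yb=1-e^{-\Delta}$. The conjugate of Lemma 2 gives $b=B_1(s)$ with $\operatorname{Im}s\le0$, which is row 2.

Conversely, for such $\Delta$ and $s$, put $y=1-\log B$. Then $yB=e^{-\Delta}$. The congruent numbers $\arg y\in[0,\pi]$ and $-\operatorname{Im}\Delta-\arg B\in[0,2\pi)$ are equal, so (8) holds. The lower half-plane follows by conjugation.

Finally, in every row $w_n/w=t_n^\gamma$ with $|\gamma|\le1$, and

$$|t_n^\gamma-1|\le\frac{|\gamma|\,|t_n-1|}{1-|t_n-1|}. \tag{28}$$

For $n\ge2$, (7) gives $|t_n-1|\le5/32$. Since $\frac52\cdot\frac{32}{27}<3$, (10) follows. ∎

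## 3. Applications of the iteration

*The Lambert function.* With principal square roots for $s$, and $z\ne0$, the standard branches are

$$W_0(z)=\frac{ez}{B_1(s)},\qquad 2s^2=1+ez, \tag{29}$$

$$W_k(z)=-B_0(s),\qquad2s^2=-1-\log z-(2k-\operatorname{sgn}k)\pi i\qquad(k\ne0). \tag{30}$$

For (29), apply Lemma 2 or its conjugate to $b=e^{1+W_0}$. Here $|\operatorname{Im}W_0|<\pi$, and $\operatorname{Im}W_0$ has the sign of $\operatorname{Im}z$, except that it is positive for $z<-1/e$ [1].

For (30), apply the lemma to $b=-W_k$. Except when $k=-1$ and $-1/e\le z<0$, the sign of $\operatorname{Im}W_k$ is that of $k$, and $W_k+\log W_k=\log z+2\pi ik$ [1,17]. In the exceptional case $b\ge1$ and $f_0(b)=-1-\log|z|$, as required.

The bound (10) therefore holds on every branch throughout the plane. For $k\ne0$, (5) is the recursion of [10] written for $-W_k$, so the guaranteed convergence proved in [9] for real values extends to these complex branches. On some real intervals the constants in [9] are smaller than ours.

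*Probability distributions.* For $q<2$, the rate $\lambda$ of the density $F(x)=(2-q)\lambda e_q^{-\lambda x}$ was expressed in [3] through $W_q$ and one value $F(x_1)>0$, with $x_1>0$. Theorem 2 gives both admissible rates:

$$\lambda=\frac{y}{(2-q)x_1},\qquad\Delta=\log\frac{(2-q)|z_c|}{x_1F(x_1)}\ge0, \tag{31}$$

where $y$ comes from either of the two rows for $q$.

Similarly, $I_P(x)$ is the Kullback-Leibler divergence between the Bernoulli laws with parameters $P$ and $x$. For $d>0$, (27) gives the solution $x\in(P,1)$ of $I_P(x)=d$, and the symmetry $(x,P)\mapsto(1-x,Q)$ gives the one in $(0,P)$. Both $x$ and $1-x$ are obtained with the relative error (10), uniformly in $P$ and $d$.

*Trinomials.* Let $T(\xi)=A_2\xi^{n_2}+A_1\xi^{n_1}+A_0$ have nonzero complex coefficients and integer exponents $0<n_1<n_2$. Put $P=n_1/n_2$. For each of the $n_2-n_1$ solutions $u$ of $u^{n_2-n_1}=-PA_1/A_2$, define

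$$\xi_u=u\,B_P(s_u)^{1/n_2},\qquad2s_u^2=\frac1P\left(1+\frac{A_0}{QA_1u^{n_1}}\right), \tag{32}$$

with the principal square root. Then $T(\xi_u)=A_1u^{n_1}(B^P-PB)+A_0=0$. These roots are distinct, because they lie in the disjoint sectors $|\arg(\xi/u)|<\pi/n_2$. Applying (32) to $\xi^{n_2}T(1/\xi)$ and taking reciprocals gives a second list, of $n_1$ distinct roots.

The two lists together contain all roots with their multiplicities. To see this, suppose that $\xi$ is in both, and put $x=-A_2\xi^{n_2-n_1}/A_1$. Then $x=PB_P(s)^Q$ and $1-x=QB_Q(s')^P$, where $s$ and $s'$ are principal square roots.

If $\operatorname{Im}x>0$, Lemma 3 applied to the first formula gives $\operatorname{Im}I_P(x)\ge0$. The second formula forces $\operatorname{Im}s'<0$, so $s'^2$ is not real, and Lemma 3 gives $\operatorname{Im}I_P(x)<0$. This is a contradiction, and the case $\operatorname{Im}x<0$ is symmetric.

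So $x$ is real, with $x\ge P$ and $1-x\ge Q$. Hence $x=P$, which means $T'(\xi)=0$. The lists therefore overlap only at multiple roots, and they have $n_2$ entries in all.

By (7) and (28), any one root is obtained after $n\ge2$ steps with relative error at most $(3/n_2)\,2^{-2^n}$. The number of steps needed for a given accuracy is thus bounded independently of the degree and the coefficients. The division into two lists is classical for series solutions [7], and fast algorithms for the real roots are given in [18].

## 4. Conclusions

Every branch of the Lambert-Tsallis function, for real $q\ne2$, is an explicit multiple of a power of the root $B_P(s)$. Newton's method finds this root from every point of a half-plane. Started at $(1+s)^2$, it gives $W_q$ with relative error at most $3\cdot2^{-2^n}$ after $n\ge2$ steps. The bounds assume exact evaluation of the elementary functions. We have not analysed rounding errors or bit complexity, and the constants are not claimed to be optimal.

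## References

[1] R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey, D. E. Knuth, On the Lambert W function, Adv. Comput. Math. 5 (1996) 329–359.

[2] C. Tsallis, Possible generalization of Boltzmann-Gibbs statistics, J. Stat. Phys. 52 (1988) 479–487.

[3] G. B. da Silva, R. V. Ramos, The Lambert-Tsallis $W_q$ function, arXiv:1810.09530.

[4] J. L. E. da Silva, R. V. Ramos, Transcendental numbers and the Lambert-Tsallis function, arXiv:2004.07101.

[5] H. Nakashima, P. Graczyk, Analysis on Lambert-Tsallis functions, arXiv:2011.06199.

[6] P. Åhag, R. Czyż, P.-H. Lundow, Complex branches of a generalised Lambert W function arising from $p,q$-binomial coefficients, arXiv:2306.16362.

[7] S. R. Mane, Multiparameter Fuss-Catalan numbers with application to algebraic equations, arXiv:1607.04144.

[8] S. V. Berezin, The ultra-radical: analytic continuation, branching, and stability of the principal branch, arXiv:2512.18643.

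[9] L. Lóczi, Explicit and recursive estimates of the Lambert W function, arXiv:2008.06122.

[10] R. Iacono, J. P. Boyd, New approximations to the principal real-valued branch of the Lambert W-function, Adv. Comput. Math. 43 (2017) 1403–1436.

[11] P. W. Lawrence, R. M. Corless, D. J. Jeffrey, Algorithm 917: Complex double-precision evaluation of the Wright ω function, ACM Trans. Math. Software 38 (2012).

[12] M. Fasi, N. J. Higham, B. Iannazzo, An algorithm for the matrix Lambert W function, SIAM J. Matrix Anal. Appl. 36 (2015) 669–685.

[13] F. Johansson, Computing the Lambert W function in arbitrary-precision complex interval arithmetic, arXiv:1705.03266.

[14] A. Cayley, The Newton-Fourier imaginary problem, Amer. J. Math. 2 (1879) 97.

[15] R. L. Schilling, R. Song, Z. Vondraček, Bernstein Functions: Theory and Applications, 2nd ed., De Gruyter, 2012.

[16] F. Hiai, H. Kosaki, Means for matrices and comparison of their norms, Indiana Univ. Math. J. 48 (1999) 899–936.

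[17] D. J. Jeffrey, D. E. G. Hare, R. M. Corless, Unwinding the branches of the Lambert W function, Math. Scientist 21 (1996) 1–7.

[18] J. M. Rojas, Y. Ye, On solving fewnomials over intervals in fewnomial time, arXiv:math/0106225.
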